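\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A_{\mathbb Q}}
\newcommand{\bm}{\mathbf m}
\newcommand{\Xm}{X_{\mathbf m}}
\newcommand{\Ym}{Y_{\mathbf m}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\et}{et}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\CH}{CH}

\title{The Hasse principle for twists of an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a family of Enriques surfaces over $\Q$, all isomorphic over
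$\overline{\Q}$, on which the Brauer-Manin obstruction is the only obstruction
to the Hasse principle. Within this family, the twists of the K3 cover that
have rational points can be made to encode the solutions of any system of
equations over $\F_2$. Consequently, deciding which members have a rational
point is NP-complete under non-uniform reductions.
\end{abstract}

\maketitle

\section{Introduction}

The rational points of a smooth projective variety $X$ over $\Q$ lie in a
nested sequence of sets of adelic points, introduced by Manin and Skorobogatov
(see~\cite{Sko01}):
\[
X(\Q)\subseteq X(\A)^{\et,\Br}\subseteq X(\A)^{\Br}\subseteq
X(\A)^{\Br_1}\subseteq X(\A).
\]
Skorobogatov conjectured that a K3 surface with nonempty Brauer set has a
rational point~\cite{Sko09}. This would imply that an Enriques surface with
nonempty \'etale-Brauer set has a rational point.

Earlier work on Enriques surfaces has concentrated on showing that the larger
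sets do not suffice. Cunnane found algebraic Brauer-Manin
obstructions~\cite{Cun07}. V\'arilly-Alvarado and Viray found an Enriques
surface with no rational point and with
$X(\A)^{\Br_1}\neq\emptyset$~\cite{VAV11}, and its Brauer set was later shown
to be nonempty as well~\cite{BBMPV16}. In the other direction, Skorobogatov and
Swinnerton-Dyer~\cite{SSD05} and Harpaz~\cite{Har19} produced rational points
on certain Kummer surfaces, assuming that Tate-Shafarevich groups are finite.
Colliot-Th\'el\`ene and Skorobogatov~\cite{CTS26} recently removed this
assumption over $\Q$, using the $2$-converse theorem of~\cite{OA26}.

The arithmetic of an Enriques surface $X$ is that of a whole collection of K3
surfaces. Fix a K3 double cover $Y\to X$, with twists $Y^{(d)}$, and put
\[
D(X):=\{d\in\Z\text{ squarefree}: Y^{(d)}(\Q)\neq\emptyset\}.
\]
This set is finite, and $X(\Q)$ is the disjoint union of the images of the sets
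$Y^{(d)}(\Q)$ for $d\in D(X)$. We determine $D(X)$ throughout a family, and
find that it can be arbitrarily complicated.

\begin{thm}\label{thm:main}
There is an explicit family of Enriques surfaces $\Xm/\Q$, indexed by a set
$\mathcal M\subset\Z^4$ and all isomorphic over $\overline{\Q}$, with the
following properties.
\begin{enumerate}
\item[(i)] If $\Xm(\A)^{\Br_1}\neq\emptyset$, then $\Xm(\Q)$ is Zariski dense.
\item[(ii)] For every $n$ and every subset $W\subseteq\F_2^n$, there are
$\bm\in\mathcal M$ and primes $r_1,\dots,r_n$ such that
$\Xm(\A)\neq\emptyset$ and $d\mapsto(v_{r_1}(d),\dots,v_{r_n}(d))$ maps
$D(\Xm)$ bijectively onto $W$.
\item[(iii)] The set $\{\bm\in\mathcal M:\Xm(\Q)\neq\emptyset\}$ is in
$\mathrm{NP}$, and it is $\mathrm{NP}$-hard under polynomial time reductions
with advice of polynomial length.
\end{enumerate}
\end{thm}

Thus the existence of a rational point is decidable in this family, but not in
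polynomial time unless $\mathrm{NP}\subseteq\mathrm{P/poly}$. Part~(ii) also
shows that the number of K3 surfaces needed to account for $X(\Q)$ is not
bounded in terms of the geometry of $X$. Nor is the order of the degree zero
part of $\CH_0(X)$, since the double cover defines a homomorphism
$\CH_0(X)\to\Q^\times/\Q^{\times2}$ that sends $X(\Q)$ onto $D(X)$.

Our surfaces are of Lieberman type. Such surfaces were used by Harari and
Skorobogatov to study weak approximation~\cite{HS05}, and by Jaklitsch to study
zero-cycles~\cite{Jak26}. Part~(ii) is close in spirit to~\cite{BPP24}, where
arbitrarily complicated Brauer-Manin obstructions are realized on varieties
whose geometry is allowed to grow. The model for part~(iii) is the theorem of
Manders and Adleman on solutions of $ax^2+by=c$ in natural numbers~\cite{MA78}.

\subsection{Outline of proof}

Fix triples $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ of nonzero integers, each with
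sum zero. We call these six integers the \textsf{coefficients}, and write $N$
for twice their product. Given squarefree integers $\bm=(m_1,m_2,m_3,m_4)$, let
$\Ym$ be the K3 surface birational to
\begin{equation}\label{eq:Y}
\begin{aligned}
a_1m_1x_1^2+a_2m_2x_2^2+a_3m_1m_2&=0,\\
b_1m_3x_3^2+b_2m_4x_4^2+b_3m_3m_4&=0,\\
a_3b_3(m_1x_1^2-m_2x_2^2)(m_3x_3^2-m_4x_4^2)&=w^2.
\end{aligned}
\end{equation}
Changing the signs of all five coordinates induces a fixed-point free
involution $\sigma$ of $\Ym$ (see \S\ref{ss:kummer}). Put $\Xm:=\Ym/\sigma$.
A \textsf{private prime} of $m_i$ is a prime that divides $m_i$ but divides
neither $N$ nor any $m_j$ with $j\neq i$.

\begin{thm}\label{thm:explicit}
Suppose that the following conditions hold:
\begin{enumerate}
\item each $a_k$ (resp.\ $b_k$) has valuation $1$ at an odd prime $p_k$
(resp.\ $p_k'$) that divides no other coefficient and no $m_i$,
\item $-b_1b_2m_3m_4$ is a nonsquare modulo each $p_k$, and $-a_1a_2m_1m_2$ is
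a nonsquare modulo each $p_k'$,
\item modulo each of these six primes, some $m_i$ is a square and some $m_j$ is
not, and
\item each $m_i$ has a private prime.
\end{enumerate}
If $\Xm(\A)^{\et,\Br}\neq\emptyset$, then $\Xm(\Q)$ is Zariski dense. Suppose
in addition that
\begin{enumerate}
\item[(5)] for each $i$ and each coefficient $z$, there is a private prime
$q\equiv1\pmod4$ of $m_i$ modulo which $z$ is the only nonsquare coefficient.
\end{enumerate}
Then $\Ym^{(d)}(\Q)$ is Zariski dense for every $d$ with
$\Ym^{(d)}(\A)\neq\emptyset$.
\end{thm}

For Theorem~\ref{thm:main} we take the coefficients
\begin{equation}\label{eq:coeff}
(a_1,a_2,a_3)=(3,7,-10),\qquad (b_1,b_2,b_3)=(11,23,-34),
\end{equation}
whose six primes are $3,7,5,11,23,17$, and we let $\mathcal M$ be the set of
$\bm$ satisfying (1)--(5).

\begin{remarks}
\begin{enumerate}
\item[(i)] In \S\ref{sec:local} we determine which twists have points over
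$\Q_p$ for $p\nmid N$. In \S\ref{sec:points} we use conditions (1)--(5) to
bring all the everywhere locally soluble twists within the scope of the known
theorems on Kummer surfaces. The source of Theorem~\ref{thm:main}(ii) and~(iii)
is Lemma~\ref{lem:local}(c): at certain primes exactly three of the four local
twists are soluble, so the local conditions on $d$ are not linear. In
\S\ref{sec:prescribe} we assemble such conditions, and in \S\ref{sec:proofs} we
use them to simulate circuits.
\item[(ii)] The descent that produces rational points is not ours. It enters
through Theorem~\ref{thm:kummer}, which relies on the preprint~\cite{OA26}. A
reader who prefers not to use that preprint may assume instead that the
Tate-Shafarevich groups of elliptic curves over $\Q$ are finite.
\item[(iii)] Our results fall well short of the conjectured sufficiency of the
\'etale-Brauer obstruction for all Enriques surfaces; see \S\ref{ss:limits}.
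\end{enumerate}
\end{remarks}

\subsection{Notation}
For a field $F$ of characteristic zero and an $\F_2$-vector space $V$ with
trivial Galois action, we identify $\HH^1(F,V)$ with
$(F^\times/F^{\times2})\otimes V$ and write it additively. For an odd prime
$p$, the valuation gives a map $\partial\colon\HH^1(\Q_p,V)\to V$. A class is
\textsf{ramified} if $\partial$ does not kill it; in particular an element of
$\Q_p^\times$ is ramified if its valuation is odd. We write $u$ for a nonsquare
unit of $\Z_p$. Twisting parameters are always taken modulo squares.

\section{Background}\label{sec:background}

\subsection{Two-coverings}
Choose integers $e_1,e_2,e_3$ with $a_1=e_2-e_3$, $a_2=e_3-e_1$ and
$a_3=e_1-e_2$. Let $E$ be the elliptic curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, and
let $P_k:=(e_k,0)$. The quadratic twist $E^{(s)}$ is obtained by replacing
$e_k$ with $se_k$, and we identify $E^{(s)}[2]$ with $E[2]$. Write
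$\langle\ ,\ \rangle$ for the Weil pairing, with values in $\F_2$.

The Kummer map $E^{(s)}(F)\to\HH^1(F,E[2])$ sends a point $(x,y)$ with $y\neq0$
to the class $(x-se_1)\otimes P_2+(x-se_2)\otimes P_1$. It sends $P\in E[2]$ to
$\delta(P)+s\otimes P$, where $\delta$ is the linear map given by
\[
\delta(P_1)=(-a_2a_3)\otimes P_2+a_3\otimes P_1,\qquad
\delta(P_2)=(-a_3)\otimes P_2+(-a_1a_3)\otimes P_1 .
\]
In particular, pairing $\delta(P_3)$ with $P_3$ gives the square class of
$-a_1a_2$. If $-1$ is a square in $F$, then
\begin{equation}\label{eq:delta}
\delta(P)=\sum_{k=1}^3 a_k\otimes N_kP,\qquad\text{where }
N_kP:=\langle P,P_k\rangle P_k .
\end{equation}

For a place $v$ and $s\in\Q_v^\times$, let $K_v(s)$ be the image of
$E^{(s)}(\Q_v)$ under the Kummer map. If $p\nmid 2a_1a_2a_3$, then
\begin{equation}\label{eq:K}
K_p(s)=
\begin{cases}
\ker\partial & \text{if $s$ is unramified},\\
\{\delta(P)+s\otimes P: P\in E[2]\} & \text{if $s$ is ramified}.
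\end{cases}
\end{equation}
The first case is that of good reduction. In the second, the four listed
classes have distinct images under $\partial$, and $K_p(s)$ has order $4$.

We define $E'$, $P_k'$, $\delta'$ and $K_v'$ in the same way from
$(b_1,b_2,b_3)$. Let $V:=E[2]\oplus E'[2]$, and let $\delta$ also denote the
map $(\delta,\delta')$ on $V$. Put
\[
S_1=(P_2,0),\quad S_2=(P_1,0),\quad S_3=(0,P_2'),\quad S_4=(0,P_1'),\qquad
T=\sum_iS_i=(P_3,P_3').
\]
To $\bm$ and $d$ we attach the classes
\[
\gamma=(c,c'):=\sum_i m_i\otimes S_i,\qquad
\gamma_d=(c_d,c_d'):=\gamma+d\otimes T=\sum_i dm_i\otimes S_i .
\]

\subsection{Kummer surfaces and Lieberman involutions}\label{ss:kummer}
Let $C$ and $C'$ be the $2$-coverings of $E$ and $E'$ with classes $c$ and
$c'$. The curve $C$ is given by
\[
x-e_1=m_1y_1^2,\qquad x-e_2=m_2y_2^2,\qquad x-e_3=m_1m_2y_3^2 .
\]
The involution $\iota$ induced by $-1$ negates all three $y_k$, and the
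translation $\tau$ by $P_3$ negates $y_1$ and $y_2$. We use primes for the same
objects on $C'$. The Kummer surface $\Kum(C\times C')$ is the minimal
resolution of $(C\times C')/(\iota,\iota')$. The functions
\[
(x_1,x_2,x_3,x_4,w)=
\bigl(y_1/y_3,\ y_2/y_3,\ y_1'/y_3',\ y_2'/y_3',\ a_3b_3/(y_3y_3')\bigr)
\]
identify it with $\Ym$, and $\sigma$ is induced by $(\iota\tau,\tau')$. The two
lifts $(\iota\tau,\tau')$ and $(\tau,\iota'\tau')$ of $\sigma$ each act on one
factor by a nonzero translation. Hence $\sigma$ has no fixed points and $\Xm$
is an Enriques surface. Over $\overline{\Q}$ it does not depend on $\bm$.

Twisting $C\times C'$ by $(\iota\tau,\tau')$ shows that
\begin{equation}\label{eq:twist}
\Ym^{(d)}\cong\Kum(C_d\times C_d'),
\end{equation}
where $C_d$ is the $2$-covering of $E^{(d)}$ with class $c_d$, and $C_d'$ is
the $2$-covering of $E'$ with class $c_d'$. Only the first elliptic curve is
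twisted.

\subsection{Rational points on Kummer surfaces}
In the next statement the $m_i$ may be any nonzero integers, and $M$ is the
group that they generate in $\Q^\times/\Q^{\times2}$. A place is \textsf{bad}
if it is $2$ or $\infty$, if $E$ or $E'$ has bad reduction there, or if some
$m_i$ has odd valuation there.

\begin{thm}[{\cite[Theorems 2.3 and 2.5]{CTS26}}]\label{thm:kummer}
Let $Y=\Kum(C\times C')$, and assume condition \textup{(1)}. Then $Y(\Q)$ is
Zariski dense in each of the following cases.
\begin{enumerate}
\item[(H)] The group $M$ has order $16$, modulo each of the six primes
$p_k,p_k'$ some $m_i$ is a nonsquare, and $Y(\A)^{\Br_1}\neq\emptyset$.
\item[(S)] We have $Y(\A)\neq\emptyset$, and there are $s_v\in\Q_v^\times$, for
$v$ bad, with the following property. The elements of $M\otimes E[2]$ that lie
in every $K_v(s_v)$ are exactly $0$ and $c$, and the elements of
$M\otimes E'[2]$ that lie in every $K_v'(s_v)$ are exactly $0$ and $c'$.
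\end{enumerate}
\end{thm}

Under the assumption that Tate-Shafarevich groups are finite, case (H) is due
to Harpaz~\cite{Har19}, and case (S) to Skorobogatov and
Swinnerton-Dyer~\cite{SSD05}.

\section{Local points on the twists}\label{sec:local}

We say that $d\in\Q_v^\times$ is \textsf{soluble at $v$} if
$\Ym^{(d)}(\Q_v)\neq\emptyset$.

\begin{lemma}\label{lem:criterion}
An element $d$ is soluble at $v$ if and only if there are
$s,s'\in\Q_v^\times$ with
\begin{equation}\label{eq:criterion}
ss'=d,\qquad c_d\in K_v(s),\qquad c_d'\in K_v'(s').
\end{equation}
In particular, solubility at $v$ depends only on the classes of $d$ and of the
$m_i$ in $\Q_v^\times/\Q_v^{\times2}$.
\end{lemma}

\begin{proof}
The conditions~\eqref{eq:criterion} say that the twist of $C_d\times C_d'$ by
$s'$, with respect to $(\iota,\iota')$, has a $\Q_v$-point. The blow-up of this
twist at the fixed points of the involution then has a $\Q_v$-point, and it
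maps to $\Ym^{(d)}$ by~\eqref{eq:twist}. Conversely, if $\Ym^{(d)}$ has a
$\Q_v$-point, then by the implicit function theorem it has one off the
exceptional curves, and this point lifts to one of these twists.
\end{proof}

\begin{lemma}\label{lem:local}
Let $p\nmid N$, and work over $\Q_p$.
\begin{enumerate}
\item[(a)] If $\partial\gamma=0$, then the soluble classes are the unramified
ones.
\item[(b)] Suppose that $\partial\gamma=S_i$. Then at most one class is
soluble, and it is unramified. A class $d$ is soluble if and only if
$\gamma_d=\delta(S_i)+\pi\otimes S_i$ for some ramified $\pi$. In that case
every solution of~\eqref{eq:criterion} has $s$ and $s'$ ramified, with $s=\pi$
if $i\le2$ and $s'=\pi$ if $i\ge3$.
\item[(c)] Suppose that $-1$ and all the coefficients are squares, and that
$\gamma=\pi\otimes(P_3,0)$ with $\pi$ ramified. Then the soluble classes are
$1$, $p$ and $up$.
\end{enumerate}
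\end{lemma}

\begin{proof}
Suppose that $\partial\gamma$ is $0$ or $S_i$, and that $d$ is ramified. Both
components of $\partial\gamma_d=\partial\gamma+T$ are then nonzero.
By~\eqref{eq:K}, a solution of~\eqref{eq:criterion} would have $s$ and $s'$
ramified, contradicting $ss'=d$. So in cases (a) and (b) every soluble class is
unramified. In case (a), an unramified $d$ is soluble with $(s,s')=(d,1)$.

For (b), suppose by symmetry that $S_i=(P,0)$, and let $d,s,s'$
satisfy~\eqref{eq:criterion}. Since $\partial c_d=P\neq0$, the class $s$ is
ramified and $c_d=\delta(P)+s\otimes P$. Then $s'$ is ramified too, and since
$\partial c_d'=0$ we get $c_d'=0$. This last equation determines $d$.
Conversely, if $\gamma_d=\delta(S_i)+\pi\otimes S_i$,
then~\eqref{eq:criterion} holds with $(s,s')=(\pi,\pi d)$.

In case (c) we have $\delta=0$, $c_d=\pi d\otimes P_3$ and
$c_d'=d\otimes P_3'$. For $d=1$ take $(s,s')=(\pi,\pi)$, and for ramified $d$
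take $(s,s')=(1,d)$. If $d=u$, then $c_d$ is ramified, so $s$ and $s'$ would
both be ramified. But $c_d'$ is unramified and nonzero, so it would not lie in
$K_p'(s')$.
\end{proof}

\begin{lemma}\label{lem:six}
Assume conditions \textup{(1)} and \textup{(2)}. At each of the primes $p_k$
and $p_k'$, every soluble class is unramified.
\end{lemma}

\begin{proof}
At $p=p_k$, the class $c'$ is unramified and~\eqref{eq:K} applies to $E'$. If
$d$ is ramified and soluble, then $\partial c_d'=P_3'$, and so
\[
c'+d\otimes P_3'=\delta'(P_3')+s'\otimes P_3'.
\]
Pairing with $P_3'$ gives $m_3m_4=-b_1b_2$ modulo squares, contrary to (2). The
primes $p_k'$ are treated in the same way.
\end{proof}

\section{Existence of $\Q$-points}\label{sec:points}

In this section $d$ is a squarefree integer with
$\Ym^{(d)}(\A)\neq\emptyset$, and conditions (1) and (2) are in force.
By~\eqref{eq:twist}, $\Ym^{(d)}$ is the Kummer surface attached to the
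coefficients $da_k,b_k$ and the integers $dm_i$. By Lemma~\ref{lem:six}, these
data again satisfy condition (1), with the same six primes.

\begin{prop}\label{prop:H}
Assume conditions \textup{(1)--(4)}. If $\Ym^{(d)}(\A)^{\Br_1}\neq\emptyset$,
then $\Ym^{(d)}(\Q)$ is Zariski dense.
\end{prop}

\begin{proof}
At a private prime of $m_i$ we have $\partial\gamma=S_i$, so this prime does
not divide $d$, by Lemma~\ref{lem:local}(b). By (4), the four integers $dm_i$
are therefore independent modulo squares. By (3), they are not all squares
modulo any of the six primes. Case (H) of Theorem~\ref{thm:kummer} applies.
\end{proof}

\begin{prop}\label{prop:S}
Assume conditions \textup{(1)}, \textup{(2)} and \textup{(5)}. Then
$\Ym^{(d)}(\Q)$ is Zariski dense.
\end{prop}

\begin{proof}
At every place $v$ choose a solution $(s_v,s_v')$ of~\eqref{eq:criterion}. We
verify case (S) of Theorem~\ref{thm:kummer} with the twisting parameters
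$s_v'$. The twist of $E^{(d)}$ by $s_v'$ is $E^{(s_v)}$, so the local
conditions in question are $K_v(s_v)$ and $K_v'(s_v')$. We use them only at
private primes. These do not divide $d$, and hence are bad for $\Ym^{(d)}$.

Let $M$ be the group generated by the $dm_i$. Every element of $M\otimes E[2]$
has the form $\phi(c_d)+\phi'(c_d')$, for linear maps
$\phi\colon E[2]\to E[2]$ and $\phi'\colon E'[2]\to E[2]$. Suppose that such an
element lies in $K_q(s_q)$ for every private prime $q$. Given $i$ and $k$, let
$q$ be the prime that (5) provides for $m_i$ and $z=a_k$. By~\eqref{eq:delta},
over $\Q_q$ we have $\delta(P)=u\otimes N_kP$ for $P\in E[2]$, and $\delta'=0$.

First let $i\le2$, so that $S_i=(P,0)$. Lemma~\ref{lem:local}(b) shows that our
element restricts to $u\otimes\phi N_kP+s_q\otimes\phi P$. By~\eqref{eq:K} it
follows that $\phi N_kP=N_k\phi P$. As $P$ runs over a basis, $\phi$ commutes
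with every $N_k$. It therefore preserves the three lines $\F_2P_k$, and so
$\phi$ is $0$ or the identity.

Next let $i\ge3$, so that $S_i=(0,P')$, and put $R=\phi'P'$. Our element
restricts to $s_q'\otimes R$. Since $s_q$ and $s_q'$ are ramified,
\eqref{eq:K} gives
\[
s_q'\otimes R=u\otimes N_kR+s_q\otimes R,
\]
whence $N_kR\in\F_2R$. If $R$ were nonzero, this would fail for any $k$ with
$P_k\neq R$. As $P'$ runs over a basis, $\phi'=0$.

Our element is thus $0$ or $c_d$. The same argument, with the two curves
exchanged, deals with $M\otimes E'[2]$.
\end{proof}

\section{Prescribing the soluble twists}\label{sec:prescribe}

From now on the coefficients are those of~\eqref{eq:coeff}. Let $U_0$ be the
subgroup of $\Q^\times/\Q^{\times2}$ generated by $-1$ and the primes dividing
$N$. We first construct a surface with a single everywhere locally soluble
twist, and then modify it.

\subsection{A surface with one soluble twist}

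\begin{prop}\label{prop:base}
There is $\bm^0\in\mathcal M$ with the following properties. Its entries are
positive, pairwise coprime and prime to $N$. The class $1$ is soluble at every
place, and every other element of $U_0$ is insoluble at some prime dividing an
entry of $\bm^0$.
\end{prop}

\begin{proof}
By Dirichlet's theorem we can choose distinct primes
$\ell_1,\dots,\ell_4\equiv1\pmod8$, not dividing $N$, that are squares modulo
one another and satisfy the following for each $k$:
\begin{itemize}
\item modulo $p_k$, the primes $\ell_1,\ell_2$ are squares, $\ell_3,\ell_4$ are
not both squares, and $-b_1b_2\ell_3\ell_4$ is a nonsquare;
\item modulo $p_k'$, the primes $\ell_3,\ell_4$ are squares, $\ell_1,\ell_2$
are not both squares, and $-a_1a_2\ell_1\ell_2$ is a nonsquare.
\end{itemize}
Then $\bm=(\ell_1,\dots,\ell_4)$ satisfies (1)--(4). We check that $1$ is
soluble everywhere. At $2$ and $\infty$ we have $\gamma=0$. At $p_k$ we have
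$c=0$ and $c'$ unramified, so~\eqref{eq:criterion} holds with $s=s'=1$;
likewise at $p_k'$. At $\ell_i$ we have $\gamma=\ell_i\otimes S_i$, and
$\delta(S_i)=0$ by quadratic reciprocity, so Lemma~\ref{lem:local}(b) applies.
Lemma~\ref{lem:local}(a) covers the remaining primes.

Now we modify $\bm$ once for each pair consisting of an index $i$ and a
character $\psi\colon U_0\to\F_2$. Let $\Sigma$ consist of $\infty$ and the
primes dividing $N$ or an entry of the current $\bm$. Let $U$ be the group of
square classes generated by $-1$ and the primes in $\Sigma$. Extend $\psi$ to
$U$ in such a way that
\[
(\psi\otimes1)(\gamma)=(\psi\otimes1)(\delta(S_i))\quad\text{in }V.
\]
This is possible because the right side depends only on $\psi|_{U_0}$, while
changing $\psi(\ell_j)$ changes the left side by $S_j$. Choose distinct primes
$q,q'\notin\Sigma$ with $\leg zq=\leg z{q'}=(-1)^{\psi(z)}$ for all $z\in U$,
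and replace $m_i$ by $m_iqq'$.

By quadratic reciprocity, $qq'$ is a square at every place in $\Sigma$, so
nothing changes at these places. At $q$ and at $q'$, the new class $\gamma$
equals $\delta(S_i)+qq'\otimes S_i$. By Lemma~\ref{lem:local}(b), the class $1$
is soluble there, and no other class is. In particular, no $d\in U_0$ with
$\psi(d)=1$ is soluble at $q$.

Let $\bm^0$ be the result of all these modifications. Only condition (5)
remains to be checked. It is supplied by the characters $\psi$ that take the
value $1$ on one of the primes $p_k,p_k'$ and vanish on $-1$ and on the other
primes dividing $N$.
\end{proof}

We fix $\bm^0$ and the primes $\ell_i$. Let $\Sigma_0$ consist of $\infty$ and
the primes dividing $Nm_1^0m_2^0m_3^0m_4^0$.

\subsection{Graphs and linear equations}\label{ss:graphs}

Let $\Gamma$ be a finite simple graph with vertex set $I$. Call $x\in\F_2^I$
\textsf{admissible} if, for every $i\in I$,
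\begin{equation}\label{eq:admissible}
x_i=0\quad\Longrightarrow\quad\sum_{j\text{ adjacent to }i}x_j=0 .
\end{equation}
Let $\mathcal L$ be a finite set of equations over $\F_2$, where
$t\in\mathcal L$ has the form $\sum_{i\in I_t}x_i=\epsilon_t$ with
$I_t\subseteq I$.

A \textsf{realization} of $(\Gamma,\mathcal L)$ is a collection of distinct
primes $r_i$ ($i\in I$) and $q_t,q_t'$ ($t\in\mathcal L$), outside $\Sigma_0$
and congruent to $1$ modulo $8$, such that:
\begin{enumerate}
\item[(R1)] each $r_i$ is a square modulo every odd prime in $\Sigma_0$;
\item[(R2)] for $i\neq j$, we have $\leg{r_i}{r_j}=-1$ if and only if $i$ and
$j$ are adjacent;
\item[(R3)] for $q\in\{q_t,q_t'\}$, we have $\leg q{r_i}=-1$ if and only if
$i\in I_t$;
\item[(R4)] for $q\in\{q_t,q_t'\}$, we have
$\leg q{\ell_2}=(-1)^{\epsilon_t+\#I_t}$ and
$\leg q{\ell_3}=\leg q{\ell_4}=(-1)^{\epsilon_t}$, and $q$ is a square modulo
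all other odd primes in $\Sigma_0$.
\end{enumerate}
Realizations exist by Dirichlet's theorem and quadratic reciprocity. A
realization of $(\Gamma,\mathcal L)$ restricts to one of
$(\Gamma,\mathcal L')$ for every $\mathcal L'\subseteq\mathcal L$. Given a
realization, put
\begin{equation}\label{eq:m}
\rho=\prod_{i\in I}r_i,\qquad \kappa=\prod_{t\in\mathcal L}q_tq_t',\qquad
\bm=(\rho\kappa m_1^0,\ \rho m_2^0,\ m_3^0,\ m_4^0).
\end{equation}
For $x\in\F_2^I$, let $d_x$ be the product of the $r_i$ with $x_i=1$.

\begin{prop}\label{prop:realize}
The quadruple~\eqref{eq:m} lies in $\mathcal M$, we have
$\Xm(\A)\neq\emptyset$, and
\[
D(\Xm)=\{d_x : x\text{ is admissible and satisfies }\mathcal L\}.
\]
\end{prop}

\begin{proof}
The $r_i$ and $\kappa$ are squares at every place in $\Sigma_0$. Hence
conditions (1)--(5) pass from $\bm^0$ to $\bm$, and the soluble classes at
these places are unchanged. By Proposition~\ref{prop:S}, $D(\Xm)$ is the set of
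squarefree $d$ that are soluble everywhere. We examine the new primes.

At $q\in\{q_t,q_t'\}$, the coefficients and $-1$ are squares, so $\delta=0$. By
(R3) and (R4), each of $m_2,m_3,m_4$ has class $u^{\epsilon_t}$. Thus
$\gamma=\pi\otimes S_1+u^{\epsilon_t}\otimes T$ with $\pi$ ramified. By
Lemma~\ref{lem:local}(b), the class $u^{\epsilon_t}$ is soluble at $q$, and no
other class is.

At $r_i$, the coefficients, $-1$, the $m_j^0$ and $\kappa$ are all squares, by
(R1) and (R3). Thus $\gamma=\rho\otimes(S_1+S_2)=\rho\otimes(P_3,0)$. By
Lemma~\ref{lem:local}(c), every class except $u$ is soluble at $r_i$.

Some class is therefore soluble at each place, and $\Xm(\A)\neq\emptyset$.

Now let $d$ be soluble everywhere. At each prime not dividing $N\rho$, either
(a) or (b) of Lemma~\ref{lem:local} applies, so $d$ is unramified there. Hence
$d=d_0d_x$ with $d_0\in U_0$ and $x\in\F_2^I$. Since $d_x$ is a square at the
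places in $\Sigma_0$, Proposition~\ref{prop:base} forces $d_0=1$.

Conversely, every $d_x$ is soluble at the places in $\Sigma_0$ and at the
primes covered by Lemma~\ref{lem:local}(a). By (R3), it is soluble at $q_t$ and
$q_t'$ exactly when $x$ satisfies the equation $t$. By (R2), it is soluble at
$r_i$ exactly when~\eqref{eq:admissible} holds for $i$.
\end{proof}

\subsection{The size of the primes}

Choosing the primes one at a time in arithmetic progressions gives only an
exponential bound on their number of digits. The following standard counting
argument gives a polynomial bound.

\begin{lemma}\label{lem:size}
There is a constant $A$ with the following property. If
$K=\#I+2\,\#\mathcal L$, then $(\Gamma,\mathcal L)$ has a realization whose
primes are all at most $2^{AK^2}$.
\end{lemma}

\begin{proof}
Let $Q$ be $8$ times the product of the odd primes in $\Sigma_0$. It suffices
to find distinct primes $\pi_1,\dots,\pi_K$ in prescribed invertible classes
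modulo $Q$, all congruent to $1$ modulo $8$, such that
$\leg{\pi_i}{\pi_j}$ equals a prescribed sign $\eta_{ij}$ for all $i<j$. Choose
the $\pi_i$ independently and uniformly among the primes up to $B$ in their
classes. As $Q$ is fixed, each class contains $\gg B/\log B$ such primes once
$B$ is large. Consider
\[
F=\prod_{i<j}\frac{1+\eta_{ij}\leg{\pi_i}{\pi_j}}2\in[0,1].
\]
We use Heath-Brown's estimate~\cite[Corollary~4]{HB95}, which implies that
\[
\sum_{\pi,\pi'\le B}\alpha(\pi)\beta(\pi')\leg{\pi}{\pi'}\ll B^{5/3}
\]
uniformly in functions $\alpha,\beta$ on the odd primes with
$|\alpha|,|\beta|\le1$.

Expand the product defining $F$. Every nonconstant monomial contains some
symbol $\leg{\pi_i}{\pi_j}$. When the other $K-2$ primes are fixed, its sum
over $\pi_i$ and $\pi_j$ has the shape above, so its mean is $O(B^{-1/4})$. The
mean of $F$ is thus at least $2^{-K^2}-O(B^{-1/4})$. The probability that two
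of the $\pi_i$ coincide is $O(K^2B^{-1/4})$. The implied constants do not
depend on $K$. For $B=2^{AK^2}$ with $A$ large, $F$ is therefore nonzero at
some tuple of distinct primes, and this tuple has the required symbols.
\end{proof}

\section{Proof of Theorems~\ref{thm:explicit} and~\ref{thm:main}}
\label{sec:proofs}

By a \textsf{circuit} of size $h$ with $n$ inputs we mean a list of variables
$z_1,\dots,z_h$ over $\F_2$, in which each $z_j$ with $j>n$ is defined to be a
constant, or the sum or product of two earlier variables. The circuit
\textsf{accepts} $(z_1,\dots,z_n)$ if $z_h=1$. Let $\Gamma_h$ be the disjoint
union of $h$ isolated vertices, labelled $1,\dots,h$, and $2h$ paths on three
vertices. Let $\mathcal L_h$ be the set of all linear equations, homogeneous or
not, in at most three of the $7h$ corresponding variables.

\begin{lemma}\label{lem:circuit}
Given a circuit of size $h$ with $n$ inputs, one can find in polynomial time a
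subset $\mathcal L\subseteq\mathcal L_h$ such that $x\mapsto(x_1,\dots,x_n)$ is
a bijection from the admissible solutions of $\mathcal L$ to the accepted
inputs.
\end{lemma}

\begin{proof}
Admissibility imposes nothing at the isolated vertices, and we use $x_j$ to
represent $z_j$. On a path with middle vertex $i$ and ends $i',i''$, the
admissible values of $(x_i,x_{i'},x_{i''})$ are
\[
(0,0,0),\qquad(0,1,1),\qquad(1,1,1).
\]
Let $L$ and $L'$ be affine forms in $x_1,\dots,x_h$. The equations $x_i=L$ and
$x_{i'}=L'$ have an admissible solution on this path if and only if
$(L,L')\neq(1,0)$, and the solution is then unique.

Constants and sums are linear equations, as is the condition $x_h=1$. A product
$x_j=x_kx_l$ is equivalent to the two conditions
\[
(x_j,\ x_k)\neq(1,0),\qquad (x_k,\ 1+x_l+x_j)\neq(1,0),
\]
which we impose using two paths. Finally we set the variables on the unused
paths equal to $0$. Each equation used involves at most three variables.
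\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If the \'etale-Brauer set of $\Xm$ is nonempty, then by its definition some
twist $\Ym^{(d)}$ has nonempty Brauer set. By Proposition~\ref{prop:H} the
rational points of this twist are dense, and so are their images in $\Xm$. The
last assertion is Proposition~\ref{prop:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Every point of $\Xm(\A)^{\Br_1}$ lifts to an adelic point of some
$\Ym^{(d)}$, by descent theory~\cite[Theorem~6.1.2]{Sko01}. Now apply
Theorem~\ref{thm:explicit}.

(ii) The characteristic function of $W$ is a polynomial, so $W$ is the set of
inputs accepted by some circuit. Apply Lemma~\ref{lem:circuit}, choose a
realization of $(\Gamma_h,\mathcal L)$, and apply
Proposition~\ref{prop:realize}.

(iii) A certificate that $\bm\in\mathcal M$ and $\Xm(\Q)\neq\emptyset$ consists
of the prime factorizations of the $m_i$ and an element $d\in D(\Xm)$. By
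Lemma~\ref{lem:local}(a), $d$ divides $Nm_1m_2m_3m_4$. Given the
factorizations, conditions (1)--(5) can be checked in polynomial time. By
Theorem~\ref{thm:explicit} and Lemma~\ref{lem:local}(a), it remains to
check~\eqref{eq:criterion} at $\infty$ and at the primes dividing
$Nm_1m_2m_3m_4$. At $\infty$ and the primes dividing $N$, this means consulting
a fixed finite table. At each of the others it takes a bounded number of
Legendre symbols, by~\eqref{eq:K}. So our set is in NP.

For hardness, the advice for size $h$ is a realization of
$(\Gamma_h,\mathcal L_h)$. It consists of $O(h^3)$ primes, and by
Lemma~\ref{lem:size} each may be taken to have $O(h^6)$ digits. Given a circuit
of size $h$, compute $\mathcal L$ as in Lemma~\ref{lem:circuit}, restrict the
realization to $\mathcal L$, and form $\bm$ by~\eqref{eq:m}. This takes
polynomial time. By Proposition~\ref{prop:realize}, $\bm\in\mathcal M$, and
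$\Xm(\Q)\neq\emptyset$ if and only if the circuit accepts some input. Circuit
satisfiability is NP-complete, so the proof is finished.
\end{proof}

\subsection{What remains open}\label{ss:limits}
Enriques surfaces have ten moduli, and those of Lieberman type have two. Our
argument needs every twist of the K3 cover to be a Kummer surface, so it says
nothing about a general Enriques surface, or about the surface
of~\cite{VAV11}. It also gives no information on the closure of $\Xm(\Q)$ in
$\Xm(\A)$ beyond the set of twists that contribute to it. Finally, the advice
in Theorem~\ref{thm:main}(iii) is used only to supply the primes of
Lemma~\ref{lem:size}. A polynomial time algorithm for finding them would give
NP-completeness in the usual sense.

\end{document}
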